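\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\n}{N}
\newcommand{\sn}{\Box N}
\newcommand{\seq}{\Rightarrow}
\newcommand{\der}{\mathcal{D}}
\newcommand{\bc}{\mathsf{B}}
\newcommand{\cb}{\mathsf{CB}}
\newcommand{\cnb}{\mathsf{CNB}}
\newcommand{\sys}{\mathsf{S}}
\newcommand{\fp}{\mathbf{FPTIME}}
\newcommand{\fe}{\mathbf{FELEMENTARY}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\cnd}{\mathsf{cond}}
\newcommand{\wk}{\mathsf{w}}
\newcommand{\exch}{\mathsf{e}}
\newcommand{\ex}{\mathsf{ex}}
\newcommand{\suc}[1]{\mathsf{s}_{#1}}
\newcommand{\size}[1]{\lVert #1\rVert}
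\newcommand{\rul}[3]{{\scriptstyle #1}\,\dfrac{#2}{#3}}

\title{Cyclic Implicit Complexity by Counting Calls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Curzi and Das showed that two \emph{circular} proof systems based on safe
recursion, $\cb$ and $\cnb$, define exactly the polynomial-time and the
elementary functions. Their proof passes through three auxiliary function
algebras with oracles.

We give a short proof of the same theorem that needs none of these algebras.
For soundness we run a circular proof as a recursive program and count its
calls; one recurrence gives the bounds for both systems. Completeness for the
elementary functions follows from the polynomial-time case by padding.
\end{abstract}

\section{Introduction}

A \emph{circular} proof is a possibly infinite derivation with only finitely
many distinct subderivations. Read as a program, it is a finite system of
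mutually recursive equations, and a global `progressing' condition on its
infinite branches makes the program terminate. Such programs can be very
expensive to run: the circular type systems of \cite{Das,KPP} reach well beyond
primitive recursion.

Curzi and Das \cite{CD} brought circular proofs into implicit computational
complexity. Starting from Bellantoni and Cook's separation of \emph{normal} and
\emph{safe} inputs \cite{BC}, they imposed two further conditions on infinite
branches. \emph{Safety} gives the system $\cnb$, and safety together with the
\emph{left-leaning} condition gives the system $\cb$. Their main theorem is:
\[
f(\vec x;)\in\cb \iff f(\vec x)\in\fp,
\qquad
f(\vec x;)\in\cnb \iff f(\vec x)\in\fe .
\]
The purpose of this paper is to give a simpler proof of this theorem, for the
same systems.

\subsection*{Counting calls}
We bound the number of calls made when a circular proof is evaluated in the
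obvious way. Define the \emph{rank} of a proof to be the number of its distinct
subproofs, and consider the calls that stay at the rank of the initial one. Each
of the three global conditions says one thing about these calls:
\begin{itemize}
\item by safety, their normal inputs never grow;
\item by progress, the normal inputs shrink around every loop, so the calls form
a binary tree of linear height;
\item by the left-leaning condition, if it is assumed, this tree is a path.
\end{itemize}
So there are at most exponentially many such calls in $\cnb$, and at most
linearly many in $\cb$. All other calls are counted by induction on rank. The
same count bounds the lengths of intermediate values, because a call appends at
most one bit.

\subsection*{Completeness by padding}
An elementary function becomes polynomial-time once it is given an extra input
whose length is a suitable tower of exponentials. Hence, once $\cb$ is known to
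contain $\fp$, a single circular proof of exponential growth is enough to put
all of $\fe$ in $\cnb$.

\subsection*{Outline}
Section~\ref{sec:prelim} recalls the definitions. Section~\ref{sec:sound} proves
soundness (Theorem~\ref{thm:sound}) from the Counting Lemma
(Lemma~\ref{lem:count}). Section~\ref{sec:complete} proves completeness
(Theorems~\ref{thm:fp} and~\ref{thm:fe}) and concludes the main theorem
(Corollary~\ref{cor:main}). We use two classical results without proof, both of
which are also used in \cite{CD}: the machine characterisation of the elementary
functions (Fact~\ref{fact:elem}) and the completeness half of Bellantoni and
Cook's theorem (Theorem~\ref{thm:bc}). No result of \cite{CD} is assumed.

\subsection*{Comparison with earlier work}
The only previous proof that we know is that of \cite{CD}; its polynomial-time
part is adapted to non-uniform computation in \cite{CD23}. For soundness, it
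puts a circular proof in cycle normal form and translates it into an algebra
with oracles, $\bc^{\subset}$ or $\mathsf{NB}^{\subset}$, based on recursion
along permutations of prefixes. It then eliminates simultaneous recursion,
proves a relativised bounding lemma for these algebras, and evaluates their
functions with lookup tables. Section~\ref{sec:sound} replaces all of these
steps. For elementary completeness, \cite{CD} recasts the elementary functions
in binary notation, embeds them in an algebra $\mathsf{NB}$ of nested recursion,
and simulates $\mathsf{NB}$ by circular proofs with oracles.
Section~\ref{sec:padding} replaces these three steps.

Several ingredients do come from \cite{CD}. The simulation of safe recursion in
Theorem~\ref{thm:fp} is theirs. So is the circular proof in Lemma~\ref{lem:exp},
up to the choice of successor; its equations go back to \cite{Hof,Lei}.
Lemma~\ref{lem:loops} restates the first step of their analysis of cycles, and
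Lemma~\ref{lem:values}(2) stands in for their observation that an output of
modal type does not depend on safe inputs.

The idea of bounding call-by-value evaluation in terms of normal inputs alone
comes from the term rewriting analysis of safe recursion, begun by Beckmann and
Weiermann \cite{BW}. Ranks of function symbols, and the contrast between single
and nested recursive calls, appear in the polynomial and exponential path orders
of Avanzini, Eguchi and Moser \cite{AM,AEM10,AEM12}. Those orders do not apply
here as they stand, since they forbid safe inputs inside a normal argument,
which the rule $\cut_\Box$ below allows. Padding is a standard device of
complexity theory. Our contribution is to show that these elementary methods,
applied to the circular proofs themselves, give the whole theorem.

\section{Preliminaries}\label{sec:prelim}

Functions take natural numbers as inputs and outputs. In $f(\vec x;\vec y)$ the
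inputs $\vec x$ are called \emph{normal} and the inputs $\vec y$ \emph{safe}. We
put $\suc i x:=2x+i$ for $i\in\{0,1\}$. The binary length of $x$ is $|x|$, with
$|0|=0$. For a list $\vec x$ we write $\max|\vec x|$ for the greatest length of
an entry ($0$ if there is none), and
\[
\size{\vec x}:=\sum_j(|x_j|+1).
\]
Thus $\size{\vec x}$ decreases whenever an entry is shortened or deleted, even
if the deleted entry is $0$.

\subsection{Polynomial-time and elementary functions}

$\fp$ is the class of functions $f(\vec x)$ computable by a Turing machine in
time polynomial in $\size{\vec x}$. $\fe$ is the class of Kalm\'ar elementary
functions, i.e.\ level $3$ of the Grzegorczyk hierarchy. Let $2_0(n):=n$ and
$2_{k+1}(n):=2^{2_k(n)}$.

\begin{fact}[\cite{Rit,Cob}]\label{fact:elem}
$f(\vec x)\in\fe$ if and only if, for some $k$, a Turing machine computes
$f(\vec x)$ in time $2_k(\size{\vec x})$.
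\end{fact}

\begin{defn}[Safe recursion \cite{BC}]\label{defn:bc}
The \emph{initial functions} are the constant $0$, the projections onto a normal
or a safe input, the successors $\suc i(;y)$, the predecessor
$\mathsf p(;y)=\lfloor y/2\rfloor$, and the conditional
$\mathsf C(;y,z_0,z_1)=z_{y\bmod 2}$. The algebra $\bc$ is their closure under:
\begin{itemize}
\item \emph{safe composition}:
$f(\vec x;\vec y)=h(\vec u(\vec x;);\vec v(\vec x;\vec y))$;
\item \emph{safe recursion}: $f(0,\vec x;\vec y)=g(\vec x;\vec y)$ and
$f(\suc i x,\vec x;\vec y)=h_i(x,\vec x;\vec y,f(x,\vec x;\vec y))$ for
$\suc i x\neq0$.
\end{itemize}
\end{defn}

\begin{thm}[\cite{BC}]\label{thm:bc}
If $f(\vec x)\in\fp$ then $f(\vec x;)\in\bc$.
\end{thm}

\subsection{The circular systems}

The definitions of this subsection are those of \cite{CD}. There are two types,
$\sn$ for normal and $\n$ for safe data. A \emph{sequent} has the form
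$\sn,\dots,\sn,\n,\dots,\n\seq A$, and the type $A$ is its \emph{succedent}. The
rules are given in Figure~\ref{fig:rules}.

\begin{figure}[t]
\small
\begin{gather*}
\rul{\id}{}{\n\seq\n}\qquad
\rul{0}{}{\seq\n}\qquad
\rul{\suc i}{\Gamma\seq A}{\Gamma\seq A}\qquad
\rul{\Box_l}{\Gamma,\n\seq A}{\sn,\Gamma\seq A}\qquad
\rul{\Box_r}{\sn,\dots,\sn\seq\n}{\sn,\dots,\sn\seq\sn}
\\[1.5ex]
\rul{\wk_\n}{\Gamma\seq A}{\Gamma,\n\seq A}\qquad
\rul{\wk_\Box}{\Gamma\seq A}{\sn,\Gamma\seq A}\qquad
\rul{\exch}{\Gamma,B,B',\Gamma'\seq A}{\Gamma,B',B,\Gamma'\seq A}
\\[1.5ex]
\rul{\cut_\n}{\Gamma\seq\n\quad\Gamma,\n\seq A}{\Gamma\seq A}\qquad
\rul{\cut_\Box}{\Gamma\seq\sn\quad\sn,\Gamma\seq A}{\Gamma\seq A}
\\[1.5ex]
\rul{\cnd_\n}{\Gamma\seq\n\quad\Gamma,\n\seq\n\quad\Gamma,\n\seq\n}
    {\Gamma,\n\seq\n}\qquad
\rul{\cnd_\Box}{\Gamma\seq\n\quad\sn,\Gamma\seq\n\quad\sn,\Gamma\seq\n}
    {\sn,\Gamma\seq\n}
\end{gather*}
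\caption{The rules. In $\exch$, the occurrences $B$ and $B'$ have the same type,
and their position is part of the step.}
\label{fig:rules}
\end{figure}

\begin{figure}[t]
\small
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{ll@{\qquad}ll}
\id & f(;y)=y &
0 & f(;)=0\\
\suc i & f(\vec x;\vec y)=\suc i f_0(\vec x;\vec y) &
\exch & f(\dots,z',z,\dots)=f_0(\dots,z,z',\dots)\\
\Box_l & f(x,\vec x;\vec y)=f_0(\vec x;\vec y,x) &
\Box_r & f(\vec x;)=f_0(\vec x;)\\
\wk_\n & f(\vec x;\vec y,y)=f_0(\vec x;\vec y) &
\wk_\Box & f(x,\vec x;\vec y)=f_0(\vec x;\vec y)\\
\cut_\n & f(\vec x;\vec y)=f_1(\vec x;\vec y,f_0(\vec x;\vec y)) &
\cut_\Box & f(\vec x;\vec y)=f_1(f_0(\vec x;\vec y),\vec x;\vec y)\\
\cnd_\n & f(\vec x;\vec y,0)=f_0(\vec x;\vec y) &
\cnd_\Box & f(0,\vec x;\vec y)=f_0(\vec x;\vec y)\\
 & f(\vec x;\vec y,\suc i y)=f_{i+1}(\vec x;\vec y,y) &
 & f(\suc i x,\vec x;\vec y)=f_{i+1}(x,\vec x;\vec y)
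\end{array}
\]
\caption{The equations for $f=f_\der$, according to the last rule of $\der$,
where $f_j=f_{\der_j}$. In the last line $\suc i y\neq0$ and $\suc i x\neq0$.}
\label{fig:eqns}
\end{figure}

\begin{defn}[Coderivations]
A \emph{coderivation} is a possibly infinite tree built from the rules of
Figure~\ref{fig:rules}. We write $\der=\mathsf r(\der_0,\der_1,\dots)$ if its
last rule is $\mathsf r$ and its immediate sub-coderivations are
$\der_0,\der_1,\dots$, from left to right. We count $\der$ among its own
sub-coderivations, and call $\der$ \emph{regular} if finitely many of these are
distinct.

The partial function $f_\der(\vec x;\vec y)$ has a normal input for each $\sn$
and a safe input for each $\n$ on the left of the conclusion of $\der$. Its
values are those derivable from the equations of Figure~\ref{fig:eqns}, taken
for all sub-coderivations of $\der$.
\end{defn}

A \emph{thread} follows a type occurrence on the left of a sequent upwards along
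a branch. It moves as the corresponding input does in Figure~\ref{fig:eqns},
passing from $\suc i x$ to $x$ at a conditional, and it ends if the input is
discarded. The occurrence tested by a conditional is called \emph{principal}.

\begin{defn}[$\cnb$ and $\cb$]
A coderivation is
\begin{itemize}
\item \emph{progressing} if along every infinite branch there is a thread,
starting at some node, that is eventually always $\sn$ and is principal for
infinitely many $\cnd_\Box$ steps;
\item \emph{safe} if no branch crosses infinitely many $\cut_\Box$ steps;
\item \emph{left-leaning} if no branch enters the right premiss of infinitely
many $\cut_\n$ steps.
\end{itemize}
$\cnb$ consists of the regular, progressing, safe coderivations, and $\cb$ of
those that are also left-leaning. For $\sys\in\{\cb,\cnb\}$ we write $f\in\sys$,
and say that $f$ is \emph{definable} in $\sys$, if $f=f_\der$ for some
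$\der\in\sys$.
\end{defn}

\begin{rem}\label{rem:tails}
Each of the three conditions holds of a branch just when it holds of a tail of
that branch. Hence a coderivation is in $\sys$ if and only if all of its
immediate sub-coderivations are.
\end{rem}

\section{Soundness by counting calls}\label{sec:sound}

In this section we prove the upper bounds for both systems together.

\subsection{Call trees}

\begin{defn}[Calls]
A \emph{call} $\der(\vec x;\vec y)$ is a coderivation together with numbers for
its inputs. Its \emph{weight} is $\size{\vec x}$; safe inputs do not contribute.

To evaluate a call, take the unique equation of Figure~\ref{fig:eqns} that
matches it and evaluate the right-hand side, innermost call first. The calls
made directly are its \emph{children}. Thus $\id$ and $0$ have no children. A
cut has two, the second of which exists only if the first returns a value. Every
other rule, including the conditionals, has exactly one. Iterating gives the
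\emph{call tree}, and the \emph{cost} of the call is the number of nodes of this
tree. The cost is finite just when the call returns a value.
\end{defn}

The following is read off Figure~\ref{fig:eqns}.
\begin{equation}\tag{W}\label{eq:weight}
\parbox{0.85\textwidth}{\itshape A child weighs no more than its parent, unless
it is the second child of a $\cut_\Box$. The child of a $\cnd_\Box$ weighs
strictly less than its parent.}
\end{equation}
To deal with the exception, we bound values in terms of cost.

\begin{lem}[Values]\label{lem:values}
Let $\der(\vec x;\vec y)$ have finite cost $t$ and value $z$.
\begin{enumerate}
\item Every input and value in its call tree has length at most
$\max|\vec x,\vec y|+t$.
\item If the succedent of $\der$ is $\sn$, then $|z|\leq\max|\vec x|+t$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Each number produced during evaluation is $0$, or is obtained from an
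earlier number by copying it, deleting a bit or applying some $\suc i$. Only the
last operation can raise the greatest length seen so far. It does so by at most
one, and it happens at most once per call.

(2) By induction on $t$. The last rule is not $\id$, $0$ or a conditional, since
these have succedent $\n$. If it is $\Box_r$, then $\vec y$ is empty and (1)
applies. If it is $\cut_\Box$, then both children have succedent $\sn$. Writing
$t_0,t_1$ for their costs and $z_0$ for the value of the first, we get
\[
|z|\leq\max|z_0,\vec x|+t_1\leq\max|\vec x|+t_0+t_1\leq\max|\vec x|+t .
\]
For all other rules, the last child has succedent $\sn$, normal inputs among
$\vec x$ and cost at most $t-1$, and $z$ is at most one bit longer than its
value.
\end{proof}

\subsection{Ranks and loops}

\begin{defn}[Ranks and loops]
The \emph{rank} of a regular coderivation $\der$ is the number of its distinct
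sub-coderivations. A \emph{loop} of $\der$ is a path from the root of $\der$ to
another node whose sub-coderivation is again $\der$.
\end{defn}

Passing to a sub-coderivation never increases rank. The next lemma is all that
soundness needs from the three conditions on branches.

\begin{lem}[Loops]\label{lem:loops}
Let $\der\in\cnb$.
\begin{enumerate}
\item Every loop of $\der$ crosses a $\cnd_\Box$ step.
\item If $\der=\cut_\Box(\der_0,\der_1)$, then $\der_0$ and $\der_1$ have
smaller rank than $\der$.
\item If $\der=\cut_\n(\der_0,\der_1)$ and $\der\in\cb$, then $\der_1$ has
smaller rank than $\der$.
\end{enumerate}
\end{lem}
\begin{proof}
Repeating a loop forever gives an infinite branch of $\der$. So by progress the
loop crosses a $\cnd_\Box$, which is (1). By safety it crosses no $\cut_\Box$,
and if $\der$ is left-leaning it never enters the right premiss of a $\cut_\n$.

If $\der_j$ has the same rank as $\der$, then the two have the same finite set
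of sub-coderivations. So $\der$ occurs in $\der_j$, and some loop of $\der$
begins by entering $\der_j$. We have just excluded this in the situations of (2)
and (3).
\end{proof}

\subsection{The Counting Lemma}

\begin{lem}[Counting Lemma]\label{lem:count}
Let $b(h):=h$ if $\sys=\cb$, and $b(h):=2^h$ if $\sys=\cnb$. Define $T_0(n):=0$
and
\[
T_r(n):=b\bigl(r(n+1)\bigr)\cdot\bigl(1+2\,T_{r-1}(n')\bigr),
\qquad\text{where } n':=2n+1+T_{r-1}(n).
\]
If $\der\in\sys$ has rank at most $r$, then every call $\der(\vec x;\vec y)$ of
weight at most $n$ has cost at most $T_r(n)$.
\end{lem}
\begin{proof}
By induction on $r$, for all $n$ at once. No coderivation has rank $0$, so let
$r\geq1$. Consider the call tree of $\der(\vec x;\vec y)$, which we do not
assume to be finite. All coderivations in it belong to $\sys$, by
Remark~\ref{rem:tails}. Say that a node is \emph{inner} if its coderivation has
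the same rank as $\der$. As rank never increases, the inner nodes form a subtree
containing the root, and all other nodes have rank at most $r-1$.

\emph{Inner nodes have weight at most $n$.} By Lemma~\ref{lem:loops}(2), no
child of a $\cut_\Box$ is inner. So by \eqref{eq:weight}, weight never increases
along a path of inner nodes.

\emph{There are at most $b(r(n+1))$ inner nodes.} If two nodes on a path of
inner nodes have the same coderivation, then the segment between them traces a
loop of that coderivation. By Lemma~\ref{lem:loops}(1) and \eqref{eq:weight},
the later node has smaller weight. So the pairs (coderivation, weight) along the
path are distinct, and the path has at most $r(n+1)$ nodes. Since a node has at
most two children, there are at most $2^{r(n+1)}$ inner nodes. If $\sys=\cb$,
then by Lemma~\ref{lem:loops}(2) and (3) the second child of a cut is never
inner, so the inner nodes form a single path.

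\emph{A non-inner child of an inner node has cost at most $T_{r-1}(n')$.} By the
inductive hypothesis, it suffices to show that its weight is at most $n'$. By
\eqref{eq:weight} its weight is at most $n$, unless it is the second child of a
$\cut_\Box$. In that case the first child has rank at most $r-1$ and weight at
most $n$, and hence cost at most $T_{r-1}(n)$. Its succedent is $\sn$, so its
value $z$ satisfies $|z|\leq n+T_{r-1}(n)$ by Lemma~\ref{lem:values}(2). The
second child therefore has weight at most $n+|z|+1\leq n'$.

The call tree consists of the inner nodes and the call trees of their non-inner
children, of which there are at most two per inner node. The bound follows.
\end{proof}

\begin{thm}[Soundness]\label{thm:sound}
If $\der\in\cnb$, then $f_\der$ is total and, as a function of all its inputs,
belongs to $\fe$. If $\der\in\cb$, then it belongs to $\fp$.
\end{thm}
\begin{proof}
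By Lemma~\ref{lem:count}, every call to a sub-coderivation of $\der$ returns a
value, and its call tree is a derivation of that value from the equations. These
values form a total solution of the equations, so no other value is derivable.
Hence evaluation computes $f_\der$.

Let $r$ be the rank of $\der$. On inputs $\vec x,\vec y$, put
$\ell:=\size{\vec x,\vec y}$ and $t:=T_r(\ell)$. A multitape Turing machine can
carry out the evaluation by keeping the pending calls on a stack. A stack entry
names one of the $r$ sub-coderivations, records which child is being evaluated,
and holds a bounded number of inputs. By Lemma~\ref{lem:values}(1), all inputs
and values have length at most $\ell+t$. So each of the at most $t$ calls takes
$O(\ell+t)$ machine steps of its own, and the total time is $O(t(\ell+t))$.

As $r$ is fixed, $T_r$ is a finite composition of constants, sums, products and
$b$. It is thus a polynomial in the case of $\cb$. In the case of $\cnb$ it is
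bounded by some $2_k$, and Fact~\ref{fact:elem} applies.
\end{proof}

\section{Completeness and characterisations}\label{sec:complete}

We turn to the converse inclusions. Until Corollary~\ref{cor:main}, `definable'
will mean definable by a coderivation with succedent $\n$. Note that weakening
and exchange allow us to add unused inputs and to reorder inputs of the same
sort.

\subsection{Polynomial time}

\begin{lem}[Composition]\label{lem:comp}
For $\sys\in\{\cb,\cnb\}$, the functions definable in $\sys$ are closed under
safe composition.
\end{lem}
\begin{proof}
We build a coderivation for $h(\vec u(\vec x;);\vec v(\vec x;\vec y))$ from the
conclusion upwards, always continuing at the right premiss. First apply one
$\cut_\Box$ for each $u_j$. Its left premiss comes from the coderivation of
$u_j$ by $\Box_r$, which applies because $u_j$ has no safe inputs, and then
weakening and exchange. Next apply one $\cut_\n$ for each $v_j$, with left
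premiss obtained from the coderivation of $v_j$ by weakening and exchange. The
remaining sequent has the values of $\vec u$ among its normal inputs and those
of $\vec v$ among its safe inputs, so it comes from the coderivation of $h$ in
the same way. We have added finitely many steps below members of $\sys$, so the
result is in $\sys$ by Remark~\ref{rem:tails}.
\end{proof}

\begin{thm}\label{thm:fp}
Every function of $\bc$ is definable in $\cb$. In particular, if
$f(\vec x)\in\fp$ then $f(\vec x;)\in\cb$.
\end{thm}
\begin{proof}
By induction on Definition~\ref{defn:bc}. The initial functions have finite
derivations. Zero, the successors and the predecessor are defined by $0$,
$\suc i(\id)$ and $\cnd_\n(0,\id,\id)$. Projections come from $\id$ or
$\Box_l(\id)$ by weakening and exchange. Up to exchange,
$\mathsf C(;y,z_0,z_1)$ is a $\cnd_\n$ on $y$ applied to the projections onto
$z_0$, $z_0$ and $z_1$. Safe composition is Lemma~\ref{lem:comp}.

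For safe recursion, let $\mathcal G:\Gamma\seq\n$ and
$\mathcal H_i:\sn,\Gamma,\n\seq\n$ in $\cb$ define $g$ and $h_i$. Let
$\mathcal F:\sn,\Gamma\seq\n$ be the regular coderivation obtained by unfolding
\[
\mathcal F=\cnd_\Box\bigl(\mathcal G,\ \cut_\n(\mathcal F,\mathcal H_0),\
\cut_\n(\mathcal F,\mathcal H_1)\bigr).
\]
Its equations are those of safe recursion. An infinite branch that enters
$\mathcal G$ or some $\mathcal H_i$ meets the three conditions because its tail
does. Any other infinite branch alternates forever between the displayed
$\cnd_\Box$ and a displayed $\cut_\n$, where it goes left. It crosses no
$\cut_\Box$, and the leftmost $\sn$ gives a thread that is principal at every
$\cnd_\Box$. So $\mathcal F\in\cb$.

The second claim follows by Theorem~\ref{thm:bc}.
\end{proof}

\subsection{Elementary functions by padding}\label{sec:padding}

We need just one circular construction that is not left-leaning.

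\begin{lem}[Exponential growth]\label{lem:exp}
There is a function $\ex(x;)\in\cnb$ with $|\ex(x;)|=2^{|x|}$.
\end{lem}
\begin{proof}
Let $\mathcal E:\sn,\n\seq\n$ be the regular coderivation obtained by unfolding
\[
\mathcal E=\cnd_\Box\bigl(\suc1(\id),\,\mathcal E',\,\mathcal E'\bigr),
\qquad
\mathcal E'=\cut_\n\bigl(\mathcal E,\ \exch(\wk_\n(\mathcal E))\bigr),
\]
where $\exch$ swaps the two safe inputs. It contains no $\cut_\Box$. Every
infinite branch crosses the $\cnd_\Box$ infinitely often, and the only $\sn$ of
each sequent forms a thread that is principal each time. So
$\mathcal E\in\cnb$. Its equations give
\[
f_{\mathcal E}(0;y)=\suc1 y,
\qquad
f_{\mathcal E}(\suc i x;y)=f_{\mathcal E}(x;f_{\mathcal E}(x;y))
\quad(\suc i x\neq0),
\]
whence $|f_{\mathcal E}(x;y)|=2^{|x|}+|y|$ by induction on $|x|$. Take
$\ex(x;):=f_{\mathcal E}(x;0)$, which is defined by
$\cut_\n(\wk_\Box(0),\mathcal E)$.
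\end{proof}

\begin{thm}\label{thm:fe}
If $f(\vec x)\in\fe$ then $f(\vec x;)\in\cnb$.
\end{thm}
\begin{proof}
By Fact~\ref{fact:elem}, some machine $M$ computes $f(\vec x)$ in time
$2_k(\size{\vec x})$. Let $g(w,\vec x)$ be the output of $M$ on $\vec x$ if $M$
halts within $|w|$ steps, and $0$ otherwise. Let
$u(\vec x):=2^{\size{\vec x}}-1$, a number of length $\size{\vec x}$. Both
functions are in $\fp$, so $g(w,\vec x;)$ and $u(\vec x;)$ are definable in
$\cb\subseteq\cnb$ by Theorem~\ref{thm:fp}. Applying $\ex$ to $u(\vec x;)$ a
total of $k$ times gives a number of length $2_k(\size{\vec x})$. Therefore
\[
f(\vec x)=g\bigl(\ex^k(u(\vec x;);),\,\vec x;\bigr),
\]
which is definable in $\cnb$ by Lemmas~\ref{lem:comp} and~\ref{lem:exp}.
\end{proof}

This completes the proof of Curzi and Das's theorem.

\begin{cor}[Main theorem]\label{cor:main}
For every function $f$:
\begin{itemize}
\item $f(\vec x;)\in\cb$ if and only if $f(\vec x)\in\fp$;
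\item $f(\vec x;)\in\cnb$ if and only if $f(\vec x)\in\fe$.
\end{itemize}
\end{cor}
\begin{proof}
The forward implications are Theorem~\ref{thm:sound}. The converses are
Theorems~\ref{thm:fp} and~\ref{thm:fe}.
\end{proof}

\section{Conclusions and further remarks}

We have obtained both characterisations from one count of recursive calls,
together with the simulation of safe recursion and a padding argument. We close
with two remarks on the scope of this proof.

\subsection{On the cost of evaluation}
The Counting Lemma bounds the cost of the program itself, and not only the
complexity of the function it defines. A coderivation of $\cb$ runs in
polynomial time as it is written, and the bound on its number of calls does not
depend on the safe inputs. Lookup tables are needed in \cite{CD} because a
definition in $\bc^{\subset}$ may make several recursive calls at each stage,
whereas a call in $\cb$ has at most one child of its own rank. The count also
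proves termination, so no separate totality argument is required.

\subsection{On the function algebras}
Curzi and Das also show that $\bc^{\subset}$ captures $\fp$, that $\mathsf{NB}$
and $\mathsf{NB}^{\subset}$ capture $\fe$, and that circular proofs translate
into $\bc^{\subset}$ and $\mathsf{NB}^{\subset}$. These statements about
recursion schemes have an interest of their own, and we have not reproved them.
The argument above shows that the characterisation of $\cb$ and $\cnb$ does not
depend on them.

\end{document}
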